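\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\im}{{\rm i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\del}{\partial}

\begin{document}

\begin{center}
{\large\bf De Sitter Bounces with Rotation and Acceleration}

\vspace{10pt}
Claude. Autonomous unpublished manuscript

\vspace{20pt}
\underline{ABSTRACT}
\end{center}

We obtain exact inhomogeneous vacuum bounces between two de Sitter phases in every even dimension $D=2n+2\ge4$. They are Kerr-NUT-de Sitter metrics on $\R\times S^{2n+1}$ with $n+2$ continuous parameters. The positivity of one harmonic function is necessary and sufficient for a bounce, and this fixes the parameter range exactly. In four dimensions we also determine the bounces in the charged and accelerating Pleba\'nski-Demia\'nski family. All these solutions are globally hyperbolic and causally geodesically complete, and known theorems then imply their nonlinear stability. The vacuum solutions in four, six and eight dimensions have causally complete lifts to M-theory.

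\section{Introduction}

A closed universe with a positive cosmological constant can pass from contraction to expansion without exotic matter. De Sitter space in global coordinates is the basic example. It is natural to ask how far a universe can depart from this example and still bounce. Stability theorems cover small departures. Exact solutions reach large ones, and can locate the point at which the bounce is lost.

L\"u, V\'azquez-Poritz and Wang \cite{lvw} found such solutions by continuing instantons to Lorentzian signature. Their bounces with compact slices exist in even dimensions. The slices are circle bundles over an Einstein-K\"ahler base, and the metric functions depend only on time. For a given base there are two parameters, to which charges can be added in four dimensions. Andersson and Galloway \cite{ag} had shown that, under the null energy condition, the slices of an asymptotically simple bounce must have finite fundamental group.

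Later work has concentrated on four dimensions. Homogeneous bounces were studied analytically in \cite{ao} and numerically in \cite{bl}. The result closest to ours is that of Anabal\'on, Bramberger and Lehners \cite{abl}, who found that the charged Kerr-NUT-de Sitter metric contains inhomogeneous bounces. Lewandowski and Ossowski \cite{lo} showed how to make both axes of this metric regular on $S^3$, and acceleration is treated in \cite{dlo}. Accelerating solutions with a conformally coupled scalar, including a bounce, appear in \cite{bdm}. In higher dimensions the local Kerr-NUT metrics are known \cite{clp,hhoy}, and their axes, which are singular in general, are studied in \cite{kk}. We know of no inhomogeneous bounce obtained from them.

In this paper we construct such bounces in all even dimensions. The metric depends on time and on $n$ latitudes, and the number of parameters grows from the two of \cite{lvw} to $n+2$. The rotation parameters are arbitrary and need satisfy no rationality condition. The main observation is that the temporal and angular metric functions are restrictions of a single harmonic function on a half-plane. By the maximum principle, the absence of horizons then implies the positivity needed for regularity. In four dimensions we go beyond \cite{abl} by including acceleration, and again a single positivity condition is necessary and sufficient. In both cases the local metrics are taken from the literature. What is new is their global form as bounces and the exact conditions for it.

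Section 2 contains the vacuum solutions and section 3 the charged, accelerating ones. Section 4 gives the lift to eleven dimensions, and section 5 closes with some comments and open problems.

\section{From Kerr-NUT metrics to bounces}

We set the de Sitter radius to one, so that the vacuum equations are $R_{ab}=(D-1)g_{ab}$. By a \emph{bounce} we mean a solution on the interior of $[T_-,T_+]\times\Sigma$, with $\Sigma$ closed, that has the following property. For some smooth $\Omega$, positive inside and with simple zeroes at $T=T_\pm$, the metric $\bar g=\Omega^2g$ extends smoothly to the boundary as a Lorentzian metric for which all slices of constant $T$ are spacelike. Any Maxwell field must also extend smoothly. The field equations then force the curvature to approach that of de Sitter space at both ends.

\subsection{Local solution}

Our starting point is the metric of Chen, L\"u and Pope \cite{clp} in $D=2n+2$ dimensions. It was proved to be Einstein for all $n$ in \cite{hhoy}. Calling the radial coordinate $t$, its inverse is
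\begin{equation}
g^{-1}=\frac1U\Big[-P\,\del_t^2+\frac{V(-t^2)^2}{P}\Big]
+\sum_{\alpha=1}^n\frac1{U_\alpha}\Big[X_\alpha\,\del_{x_\alpha}^2+\frac{V(x_\alpha^2)^2}{X_\alpha}\Big]\,,
\label{clp}
\end{equation}
where squares of vectors are tensor squares and
\begin{gather}
U=\prod_\alpha(t^2+x_\alpha^2)\,,\qquad
U_\alpha=-(t^2+x_\alpha^2)\prod_{\beta\ne\alpha}(x_\beta^2-x_\alpha^2)\,,\nonumber\\
P=E(t)+Mt\,,\qquad X_\alpha=E(\im x_\alpha)-N_\alpha x_\alpha\,.
\end{gather}
Here $E$ is any real, even, monic polynomial of degree $2n+2$. The constant $M$ is the mass parameter and the $N_\alpha$ are NUT parameters. The vector $V(y)=\sum_{k=0}^n(-1)^ky^{n-k}\del_{\psi_k}$ is a polynomial whose coefficients are $n+1$ commuting Killing vectors.

Let us first see what spherical slices require. Each $x_\alpha$ ranges over an interval between zeroes of $X_\alpha$, and the ranges of the $x_\alpha^2$ cannot overlap. Order them so that $x_1^2$ is smallest. Then $U_1<0$, so $X_1\le0$ on its interval. Without horizons we have $X_1(0)=P(0)>0$, so no interval contains the origin, and we may take all $x_\alpha>0$. Each end-point is an axis on which a circle shrinks. The standard torus action on $S^{2n+1}$ has only $n+1$ axes, so neighbouring intervals must share their end-points. At a shared end-point $X_\alpha=X_{\alpha+1}=0$, which gives $N_\alpha=N_{\alpha+1}$.

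We therefore set $N_\alpha=N$, so that all the $X_\alpha$ are the same function $X$, and take
\begin{equation}
0<a_0\le x_1\le a_1\le\dots\le x_n\le a_n\,,\qquad X(a_i)=0\,.
\end{equation}
For the moment the $a_i$ are distinct. Let $L(y)$ be the polynomial of degree at most $n$ with $L(a_i^2)=a_i$. The conditions $X(a_i)=0$ are solved uniquely by
\begin{equation}
E(t)=\Pi(t^2)+N\,L(-t^2)\,,\qquad \Pi(s)\equiv\prod_{i=0}^n(a_i^2+s)\,.
\label{E}
\end{equation}
Now introduce the rational function
\begin{equation}
\Phi(x)=\frac{L(x^2)-x}{\Pi(-x^2)}
=\sum_{i=0}^n\frac{1}{(x+a_i)\prod_{j\ne i}(a_j^2-a_i^2)}\,.
\label{Phi}
\end{equation}
The second form follows by taking residues, since the poles at $x=a_i$ cancel. The first form shows that $\Phi={\cal O}(x^{-2})$ at infinity. Both $L$ and $\Phi$ are built from divided differences at the points $a_i^2$, so they remain analytic in the $a_i$ when some of these coincide. Defining
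\begin{equation}
h(x)=1+{\rm Re}\,[\zeta\,\Phi(x)]\,,\qquad \zeta=N+\im M\,,
\end{equation}
we find, for real $t$ and positive $x$,
\begin{equation}
P(t)=\Pi(t^2)\,h(\im t)\,,\qquad X(x)=\Pi(-x^2)\,h(x)\,.
\end{equation}
It is convenient to write
\begin{equation}
f(t)=h(\im t)\,,\qquad F(y)=1+N\Phi(\sqrt y)\,,\qquad G(y)=\sqrt y\,F(y)\,,\qquad G_i=G(a_i^2)\,.
\end{equation}
We shall show that the solution is a bounce on $\R\times S^{2n+1}$ if and only if
\begin{equation}
1+{\rm Re}\,[\zeta\,\Phi(\im t)]>0\qquad\hbox{for all real } t\,.
\label{cond}
\end{equation}

\subsection{Parameter range}

The poles of $\Phi$ lie on the negative real axis. Hence $h$ is harmonic for ${\rm Re}\,x\ge0$, and it tends to $1$ at infinity. If (\ref{cond}) holds, the maximum principle gives $h>0$ throughout this half-plane. In particular,
\begin{equation}
F(y)>0\qquad\hbox{for all } y>0\,.
\label{Fpos}
\end{equation}
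Thus $X$ has no positive zeroes other than the $a_i$, and it has the correct sign on every interval. No separate angular condition is needed.

Condition (\ref{cond}) reduces to two inequalities. Consider the even polynomial $Q(t)=tE'(t)-E(t)$, which satisfies $Q(\im x)=x^2\,(X/x)'$. Since $X/x$ vanishes at the $n+1$ points $a_i$, Rolle's theorem gives $n$ positive zeroes $\beta_\alpha$ of $Q(\im x)$, counted with multiplicity. As $Q$ has degree $n+1$ in $t^2$,
\begin{equation}
Q(t)=(2n+1)(t^2-c)\prod_{\alpha=1}^n(t^2+\beta_\alpha^2)
\label{Q}
\end{equation}
with $c$ real. Because $Q(0)=-E(0)$, we have $c>0$ exactly when $E(0)>0$. In that case $(E/t)'=Q/t^2$ shows that $E/t$ has a single minimum on $t>0$, at $t_0=\sqrt c$. Therefore (\ref{cond}) is equivalent to
\begin{equation}
E(0)>0\,,\qquad |M|<E(t_0)/t_0\,,
\label{range}
\end{equation}
where $t_0$ is the only positive zero of $tE'-E$.

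For fixed $a_i$, condition (\ref{cond}) is linear in $\zeta$ and holds automatically at $t=\infty$. The allowed $\zeta$ therefore form an open convex set. To see how large it is, write (\ref{Phi}) as
\begin{equation}
\Phi(x)=\int_0^\infty k(u)\,e^{-xu}\,du\,,\qquad
k(u)=\sum_{i=0}^n\frac{e^{-a_iu}}{\prod_{j\ne i}(a_j^2-a_i^2)}\,.
\end{equation}
Here $k(u)$ is $(-1)^n$ times the $n$th divided difference of $y\mapsto e^{-u\sqrt y}$. This function is completely monotone, so $k(u)>0$ for $u>0$. It follows that $|\Phi(\im t)|\le\Phi(0)$, and the allowed set contains the disc
\begin{equation}
|\zeta|<1/\Phi(0)\,.
\label{disc}
\end{equation}
No larger disc about the origin is allowed, since $f(0)=0$ at $\zeta=-1/\Phi(0)$.

The allowed set is also bounded. By Cauchy's theorem $\int\Phi(\im t)\,dt=0$, so ${\rm Re}\,\Phi(\im t)$ takes both signs. The inequality $f(t)+f(-t)>0$ then bounds $N$ on both sides, and $P(\pm1)>0$ bounds $M$.

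\subsection{Regularity on the sphere}

The coordinates in (\ref{clp}) break down on the axes, and the $U_\alpha$ vanish where two axes meet. We now rewrite the metric in a form that is regular everywhere, assuming (\ref{cond}).

A linear change of the $\psi_k$ introduces angles $\phi_0,\dots,\phi_n$ such that
\begin{equation}
V(y)=\Pi(-y)\sum_{i=0}^n\frac{G_i}{a_i^2-y}\,\del_{\phi_i}\,.
\end{equation}
This change is invertible because the $a_i$ are distinct and $G_i>0$. We give each $\phi_i$ period $2\pi$. Using Jacobi's elliptic coordinates as in \cite{clp}, we define $z\in\C^{n+1}$ by
\begin{equation}
z_i=|z_i|\,e^{\im\phi_i}\,,\qquad
|z_i|^2=\frac{\prod_\alpha(x_\alpha^2-a_i^2)}{\prod_{j\ne i}(a_j^2-a_i^2)}\,.
\label{z}
\end{equation}
Equivalently,
\begin{equation}
\sum_i\frac{|z_i|^2}{a_i^2+s}=\frac{\prod_\alpha(x_\alpha^2+s)}{\Pi(s)}\,.
\label{secular}
\end{equation}
The limit $s\to\infty$ gives $|z|=1$, and $z$ ranges over the whole of $S^{2n+1}$. We regard tangent vectors to the sphere as elements of $\C^{n+1}$, with Hermitian product $\langle\,,\rangle$ antilinear in its first entry.

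Let $A={\rm diag}(a_i^2)$. Let $H_z$ be the complex orthogonal complement of $z$, and let $\pi$ be the orthogonal projection onto it. Define
\begin{equation}
S=\pi A|_{H_z}\,,\qquad w=\pi Az\,,\qquad e_\alpha=(A-x_\alpha^2)^{-1}z\,.
\end{equation}
The operator $S$ and the vector $w$ are analytic on the whole sphere, and the spectrum of $S$ lies in $[a_0^2,a_n^2]$.

At points where all $z_i\ne0$, setting $s=-x_\alpha^2$ in (\ref{secular}) shows that $e_\alpha\in H_z$. Since $Ae_\alpha=z+x_\alpha^2e_\alpha$, we have
\begin{equation}
Se_\alpha=x_\alpha^2\,e_\alpha\,,\qquad\langle w,e_\alpha\rangle=1\,.
\label{eig}
\end{equation}
Hence the unit vectors $\hat e_\alpha$ and $\im\hat e_\alpha$ form a real orthonormal basis of $H_z$. Differentiating (\ref{z}) and (\ref{secular}) gives
\begin{equation}
\del_{x_\alpha}=-x_\alpha e_\alpha\,,\qquad
U_\alpha=\Pi(-x_\alpha^2)\,(t^2+x_\alpha^2)\,|e_\alpha|^2\,.
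\end{equation}
We also have $V(x_\alpha^2)=\Pi(-x_\alpha^2)\,\im G(A)e_\alpha$. The sum over $\alpha$ in (\ref{clp}) therefore becomes
\begin{equation}
\sum_\alpha\frac{\big(G(x_\alpha^2)\,\hat e_\alpha\big)^2+\big(\im G(A)\,\hat e_\alpha\big)^2}{(t^2+x_\alpha^2)\,F(x_\alpha^2)}\,.
\label{angular}
\end{equation}

The vectors $\hat e_\alpha$ are not smooth on the axes, but they can be eliminated. Define a real-linear map $J:H_z\to T_zS^{2n+1}$ by
\begin{equation}
Jv=G(S)\,v+\sum_{i=0}^n{\rm Im}\,\langle K_i(S)\,w,v\rangle\,\del_{\phi_i}\,,\qquad
K_i(y)=\frac{G(a_i^2)-G(y)}{a_i^2-y}\,.
\label{J}
\end{equation}
By (\ref{eig}), the product $\langle K_i(S)w,\hat e_\alpha\rangle=K_i(x_\alpha^2)/|e_\alpha|$ is real. Furthermore,
\[
\sum_iK_i(x_\alpha^2)\,\del_{\phi_i}=\im\,[G(A)-G(x_\alpha^2)]\,e_\alpha\,.
\]
Together these give
\begin{equation}
J\hat e_\alpha=G(x_\alpha^2)\,\hat e_\alpha\,,\qquad J(\im\hat e_\alpha)=\im G(A)\,\hat e_\alpha\,,
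\label{Jbasis}
\end{equation}
which are the two vectors in (\ref{angular}). The full inverse metric is thus
\begin{equation}
g^{-1}=\frac1W\Big(-f\,\del_t^2+\frac{\xi^2}{f}\Big)+J\,\big[(t^2+S)\,F(S)\big]^{-1}J^{T}\,,
\label{global}
\end{equation}
where the transpose refers to the Euclidean metric on $H_z$, and
\begin{equation}
W=\sum_i\frac{|z_i|^2}{t^2+a_i^2}\,,\qquad \xi=\sum_i\frac{G_i}{t^2+a_i^2}\,\del_{\phi_i}\,.
\end{equation}

The functions $F$, $G$ and $K_i$ are holomorphic for ${\rm Re}\,y>0$. The corresponding functions of $S$ are given by Cauchy integrals over a fixed contour, so they are analytic in $z$ and in the $a_i$. By (\ref{Fpos}), the operator $(t^2+S)F(S)$ is positive. Hence (\ref{global}) is analytic on all of $\R\times S^{2n+1}$, even when some of the $a_i$ coincide.

It remains to check that (\ref{global}) is non-degenerate. By torus invariance we may take $z$ real. For real vectors $u,v$ orthogonal to $z$, (\ref{Jbasis}) gives
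\begin{equation}
J(u+\im v)=G(S)\,u+\im\,G(A)\,v\,.
\end{equation}
This holds for generic real $z$ and distinct $a_i$, and hence in all cases by continuity. Both $G(S)$ and $G(A)$ are invertible. Moreover $\xi=\im G(A)(t^2+A)^{-1}z$, and $(t^2+A)^{-1}z$ is not orthogonal to $z$, because their product is $W>0$. Therefore $\xi$ and $J(H_z)$ span the tangent space of the sphere.

We conclude that (\ref{global}) defines an analytic Lorentzian metric with spacelike slices. It is Einstein on a dense set when the $a_i$ are distinct. By continuity it is Einstein everywhere and for all $a_i>0$.

\subsection{Completeness and stability}

In terms of $\rho=1/t$, the inverse metric is
\begin{equation}
g^{-1}=\rho^2\Big\{\frac1{\hat W}\Big(-f\,\del_\rho^2+\frac{\hat\xi^2}{f}\Big)+J\big[(1+\rho^2S)F(S)\big]^{-1}J^T\Big\}\,,
\label{scri}
\end{equation}
with $\hat W=t^2W$ and $\hat\xi=t^2\xi$. Every term in braces is analytic at $\rho=0$, where $\hat W=f=1$ and $\hat\xi=\im G(A)z$. The argument above shows that the expression in braces is non-degenerate there. The solution is therefore a bounce, with $T=\arctan t$ and $\Omega=\cos T$.

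For completeness we recall why any bounce is globally hyperbolic and causally geodesically complete. The conformal completion is compact and $dT$ is timelike. A causal curve parameterised by $T$ thus has bounded speed in any auxiliary Riemannian metric, and if it is inextendible it crosses every slice exactly once. The slices are Cauchy surfaces, and there are no closed causal curves.

Now take a causal geodesic with tangent $v$ and constant norm $\kappa=g(v,v)$, and set $u=-\log\Omega$. The conformal transformation of the connection gives
\begin{equation}
\ddot u=-\dot u^2+\kappa\,\bar g^{-1}(d\Omega,d\Omega)-\Omega^{-1}\,\bar\nabla^2\Omega\,(v,v)\,.
\end{equation}
Near the boundary $d\Omega$ is timelike, so the components of $v$ are bounded by a multiple of $|\dot\Omega|=\Omega|\dot u|$. The last term is then ${\cal O}(\Omega\,\dot u^2)$, and $\ddot u\le-\frac12\dot u^2+{\rm const}$. Thus $\dot u$ is bounded above, and the boundary $u=\infty$ lies at infinite affine distance.

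Next we show that (\ref{cond}) is necessary. Suppose that $F>0$ on $[a_0^2,a_n^2]$, as is needed for regularity at large $t$, but that $f$ has a real zero. The surface on which only $z_i$ is non-zero is the fixed-point set of a group of isometries, so it is totally geodesic. Its metric is
\begin{equation}
ds_2^2=-\frac{dt^2}{Y_i}+\frac{Y_i}{G_i^2}\,d\phi_i^2\,,\qquad Y_i=(t^2+a_i^2)\,f(t)\,.
\label{axis}
\end{equation}
Its null geodesics have $t$ as an affine parameter, so they reach the largest zero of $f$ at finite affine distance. Along such a geodesic $g(\del_{\phi_i},v)$ is a non-zero constant, while the norm of $\del_{\phi_i}$ tends to zero.

The torus action extends to the maximal globally hyperbolic development of a late slice. If the geodesic could be continued there, $\del_{\phi_i}$ would be null and non-zero at the limit point, and its orbit would be a closed causal curve. This is impossible. The development is therefore null incomplete, and no change of coordinates or extension turns it into a bounce.

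Stability follows from known results. Suppose that a vacuum solution with positive cosmological constant has a smooth, compact, spacelike future conformal boundary. Then smooth Cauchy data close enough to its data on a late slice, in a sufficiently high Sobolev norm, have a future causally complete and asymptotically de Sitter development. This is due to Friedrich \cite{f86} for $D=4$; for higher dimensions see \cite{anderson,ringstrom,leimbacher}. We apply this at both ends, and use Cauchy stability in the compact region between them. It follows that all sufficiently small perturbations of our solutions, with no symmetry assumed, are again causally complete and asymptotically de Sitter in both time directions.

To summarise, for every $n\ge1$ and all $a_i>0$, the metric (\ref{global}) is a vacuum bounce on $\R\times S^{2n+1}$ precisely when (\ref{range}) holds. Each of these bounces is globally hyperbolic, causally geodesically complete and nonlinearly stable.

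\subsection{Special cases}

For $\zeta=0$ the solution is de Sitter space in spheroidal coordinates. When all $a_i=1$, we have $S=1$ and $w=0$. Writing the unit sphere as $\sigma^2+d\Sigma_{2n}^2$, where $d\Sigma_{2n}^2$ is the Fubini-Study metric, we obtain
\begin{equation}
ds^2=-\frac{dt^2}{(1+t^2)f}+\frac{(1+t^2)f}{F(1)^2}\,\sigma^2+\frac{1+t^2}{F(1)}\,d\Sigma_{2n}^2\,.
\end{equation}
This is the bounce of \cite{lvw} over $\C{\mathbb P}^n$. Their parameter is $\nu=(2n+1)/[(2n+2)F(1)]$, and (\ref{Q}) gives $t_0^2=1/\nu-1$.

As a check, take $n=2$ and $s=1+t^2$. Then ${\rm Re}\,\Phi(\im t)=(1-s/2-s^2/8)/s^3$, which is smallest at $s=2\sqrt{10}-4$. This reproduces the threshold $\nu_0=1/s=(2+\sqrt{10})/12$ of \cite{lvw}. For $n=1$, the choice $a_{0,1}=1\mp\alpha$ gives the vacuum solution of \cite{abl}, whose anisotropy parameter equals $4-\alpha^2+N/2$.

The metric is invariant under scaling $t$ and the $a_i$ by $\lambda$, and $\zeta$ by $\lambda^{2n+1}$. This leaves $n+2$ parameters, which can be read off from the geometry when $n\ge2$, the $a_i$ are distinct and $\zeta\ne0$. Indeed, the surface (\ref{axis}) determines the function $Y_i(G_iu)/G_i^2$ up to $u\to\pm u+{\rm const}$. Since $P(\im a_j)=\zeta a_j\ne0$, this function has poles at $u=\pm\im a_j/G_i$ for every $j\ne i$. The poles fix the ratios of the $a_j$, and the residues then fix $\zeta$, up to discrete choices. In the homogeneous case there is only one pair of poles.

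The family extends arbitrarily far from de Sitter space. Take $\zeta=-1/(2\Phi(0))$, which lies in the disc (\ref{disc}), and let $a_0\to0$ with the other $a_i$ fixed. The term $i=0$ dominates (\ref{Phi}) near $x=0$, so $f''(0)\sim a_0^{-2}$. For $i\ge1$, the curvature of the totally geodesic surface (\ref{axis}) at $t=0$ is then
\begin{equation}
\tfrac12\,Y_i''(0)\sim\frac{a_i^2}{2a_0^2}\,.
\end{equation}
The curvature at the bounce can thus exceed the de Sitter value by any factor.

\section{$D=4$ charged accelerating bounce}

\subsection{General solution}

In four dimensions we can include charges and acceleration. The Pleba\'nski-Demia\'nski solution \cite{pd,gp} of
$R_{ab}=3g_{ab}+2({\cal F}_{ac}{\cal F}_b{}^c-\frac14g_{ab}{\cal F}^2)$, with ${\cal F}=d{\cal A}$, can be written as
\begin{align}
ds^2&=\frac1{(1-xt)^2}\Big[(t^2+x^2)\Big(\frac{dx^2}{X}-\frac{dt^2}{P}\Big)
+\frac{X\,(d\psi_0+t^2d\psi_1)^2+P\,(d\psi_0-x^2d\psi_1)^2}{t^2+x^2}\Big]\,,\nonumber\\
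{\cal A}&=-\frac{q\,t\,(d\psi_0-x^2d\psi_1)+p\,x\,(d\psi_0+t^2d\psi_1)}{t^2+x^2}\,,
\label{pd}
\end{align}
where now
\begin{equation}
P(t)=\sum_{k=0}^4c_kt^k\,,\qquad X(x)=x^4P(1/x)-1-x^4\,,\qquad q^2+p^2=1-c_0-c_4\,.
\label{pdfun}
\end{equation}
In the notation of \cite{gp}, with $\Lambda=3$, our $P$ is minus the radial function. Its coefficients are $(c_0,\dots,c_4)=(-k-q^2-p^2,\,2m,\,-\epsilon,\,2n,\,k+1)$. The non-accelerating solutions of \cite{abl} arise in the usual scaling limit and have one parameter fewer.

Let $x$ range over $[x_1,x_2]$, where $x_1$ and $x_2$ are simple zeroes of $X$ and $X>0$ between them. We shall show that (\ref{pd}) is a bounce on $\R\times S^3$ if and only if
\begin{equation}
c_4>0\qquad\hbox{and}\qquad P(t)>0\quad\hbox{for all real } t\,.
\label{pdcond}
\end{equation}

Assume (\ref{pdcond}). Then $c_0>0$, and (\ref{pdfun}) gives $c_4<1$. Hence $X(0)=c_4-1<0$, and the interval $[x_1,x_2]$ does not contain $x=0$. The curvature singularity at $t=x=0$ is therefore excluded automatically.

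\subsection{Global structure}

With acceleration, conformal infinity lies at $t=1/x$, and the evolution passes through $t=\infty$. We therefore set $t=\cot\chi$ and define
\begin{equation}
\hat P=\sin^4\!\chi\,P(\cot\chi)\,,\qquad \Delta=\cos^2\!\chi+x^2\sin^2\!\chi\,,\qquad\Omega=\sin\chi-x\cos\chi\,.
\end{equation}
Then $g=\Omega^{-2}\bar g$, where
\begin{equation}
\bar g=\Delta\Big(\frac{dx^2}{X}-\frac{d\chi^2}{\hat P}\Big)
+\frac X\Delta\,(\sin^2\!\chi\,d\psi_0+\cos^2\!\chi\,d\psi_1)^2
+\frac{\hat P}\Delta\,(d\psi_0-x^2d\psi_1)^2\,.
\end{equation}
Condition (\ref{pdcond}) says that $\hat P>0$ for all $\chi$, and $\Delta>0$ because $x\ne0$. The wedge product of the last two one-forms is $-\Delta\,d\psi_0\wedge d\psi_1$. Thus $\bar g$ is analytic and Lorentzian for $x_1<x<x_2$ and all $\chi$.

To close off the axes, we follow the generalised Misner identification of \cite{lo,dlo}. The vectors
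\begin{equation}
\del_{\phi_i}=\frac{2}{X'(x_i)}\,(x_i^2\,\del_{\psi_0}+\del_{\psi_1})\,,\qquad i=1,2\,,
\end{equation}
are independent, because $x_1$ and $x_2$ have the same sign. We give both angles $\phi_i$ period $2\pi$. Near $x_i$, set $x-x_i=\frac14X'(x_i)\,r^2$. The terms of $\bar g$ involving $dr$ or $d\phi_i$ become
\begin{equation}
\Delta(x_i,\chi)\,(dr^2+r^2d\phi_i^2)+{\cal O}(r^2)\,dr^2+{\cal O}(r^4)\,d\phi_i^2+{\cal O}(r^2)\,d\phi_1d\phi_2\,,
\end{equation}
with coefficients analytic in $r^2$ and $\chi$. This is smooth at $r=0$, and the other circle keeps a non-zero length there. The coordinates $(x,\phi_1,\phi_2)$ therefore describe $S^3$.

The gauge potential is
\begin{equation}
{\cal A}=-\frac{q\sin\chi\cos\chi\,(d\psi_0-x^2d\psi_1)+p\,x\,(\sin^2\!\chi\,d\psi_0+\cos^2\!\chi\,d\psi_1)}{\Delta}\,.
\end{equation}
At $x=x_i$, its component ${\cal A}(\del_{\phi_i})=-2p\,x_i/X'(x_i)$ is constant. Subtracting constant multiples of $d\phi_1$ and $d\phi_2$ makes ${\cal A}$ globally smooth, so there is no Dirac string.

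The physical region is $\chi_0<\chi<\chi_0+\pi$, where $\chi_0=\arctan x$. At both ends $\Omega=\sqrt{1+x^2}\,\sin(\chi-\chi_0)$ has a simple zero. As time function we take
\begin{equation}
T=\int_{\chi_0(x)}^{\chi}\frac{d\chi'}{\sqrt{\hat P(\chi')}}\,.
\end{equation}
Since $\hat P$ has period $\pi$, this function is constant on each boundary. From (\ref{pdfun}) we have $\hat P(\chi_0)=(X+1+x^4)/(1+x^2)^2$, and so
\begin{equation}
\bar g^{-1}(dT,dT)=\frac1\Delta\Big(-1+\frac{X}{X+1+x^4}\Big)<0\,.
\end{equation}
All slices are spacelike, and the solution is a bounce. Global hyperbolicity and causal completeness follow as in section 2.4. Nonlinear stability follows from Friedrich's extension of his theorem to the Einstein-Maxwell equations \cite{f91}.

Conversely, suppose that (\ref{pdcond}) fails, and choose an axis with $x_i\ne0$. There $\hat P(\chi_0)>0$, so $\hat P$ has a zero strictly between $\chi_0$ and $\chi_0+\pi$. The null geodesics of this axis have affine parameter $\int\Omega^{-2}d\chi$. They reach the first such zero at finite affine distance, and the length of the surviving circle tends to zero there. The argument following (\ref{axis}) then shows that the maximal development is incomplete. This proves that (\ref{pdcond}) is necessary.

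An explicit unbounded range of such bounces is
\begin{equation}
c_0,c_4>0\,,\qquad c_0+c_4\le1\,,\qquad c_1,c_3\ge0\,,\qquad
c_2>\max\Big(2,\ \frac{c_1^2}{4c_0}+\frac{c_3^2}{4c_4}\Big)\,.
\end{equation}
Completing squares shows that $P>0$. Also $X(0)<0<X(1)$ and $X\to-\infty$ at large $x$, so Descartes' rule of signs gives exactly two positive zeroes, both simple. There are five continuous parameters besides the duality angle, and four in vacuum, where $c_0+c_4=1$.

\section{Lifting the bounces to M-theory}

The vacuum bounces in $D=4$, $6$ and $8$ can be lifted by putting them in place of the de Sitter factor of a Kaluza-Klein bubble, a standard construction \cite{witten}. With vanishing four-form, the eleven-dimensional metric is
\begin{equation}
ds_{11}^2=\frac{dr^2}{Z}+Z\,d\theta^2+r^2\,ds_D^2+ds^2(T^{9-D})\,,\qquad Z=1-\Big(\frac{r_0}{r}\Big)^{D-1}\,.
\end{equation}
This is Ricci-flat, because the Schwarzschild ansatz uses only the fact that $ds_D^2$ satisfies $R_{ab}=(D-1)g_{ab}$. It is smooth for $r\ge r_0$ when $\theta$ has period $4\pi r_0/(D-1)$. As in \cite{lvw}, the internal space is non-compact.

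The lift is a warped product of the bounce with a complete Riemannian manifold, and the warp factor obeys $r\ge r_0$. A causal geodesic projects to a reparameterised causal geodesic of the bounce, whose affine parameter advances at the rate $r^{-2}\le r_0^{-2}$. If $v$ is the projected tangent, then $b=-r^4g_D(v,v)\ge0$ is conserved. The squared speed in the Riemannian factor is therefore at most $b/r_0^2$. Neither projection can escape at finite affine parameter, so the lifted solution is causally geodesically complete.

\section{Conclusions}

The homogeneous bounces of \cite{lvw} on spheres belong to an $(n+2)$-parameter family of inhomogeneous bounces in every even dimension, whose exact range is (\ref{range}). In four dimensions, the charged bounces of \cite{lvw,abl} extend to accelerating ones, whose exact range is (\ref{pdcond}). In both families the absence of horizons already guarantees the absence of singularities. The vacuum solutions in four, six and eight dimensions give causally complete backgrounds of M-theory.

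These solutions may be useful in de Sitter holography. By (\ref{scri}), the conformal metric continues analytically from $t=+\infty$ to $t=-\infty$, so the past and future boundaries have the same conformal geometry. This geometry depends on the $a_i$ and $N$, but not on $M$. Each such pair of boundaries is therefore joined by a continuous family of smooth bulk solutions. At the edge of the allowed range $P$ acquires a double zero, as it does for the interpolating solutions of \cite{lvw}.

Our construction does not cover odd dimensions, or rotating charged solutions above four dimensions. We have also not treated unequal NUT parameters, which lead to non-spherical slices and to arithmetic conditions on the parameters. Finally, the criteria given here are sharp within the two families, but they do not classify bounces outside them.

\end{document}
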